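\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{question}{Question}
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\rr}{\mathsf{r}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\DeclareMathOperator{\Bin}{Bin}
\DeclareMathOperator{\vol}{vol}
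\DeclareMathOperator{\ed}{ed}
\newcommand{\step}[1]{\par\medskip\noindent\emph{#1.}\enspace}

\title{The asymptotic number of generalized numerical semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $n_{g,d}$ be the number of submonoids of $\NN_0^d$ with exactly $g$ gaps, and let $s_k=\binom{k+d-1}{d}$. For every $d\geq2$ we prove that
\[n_{g,d}\sim \Xi_d^{\,d}\sum_{k\geq1}\binom{s_{2k}-s_k}{g+1-s_k},\]
where the constant $\Xi_d$ is an exponential moment of the number of sums missed by a random subset of $\NN_0^d$. This extends Zhai's theorem on numerical semigroups to all dimensions. It follows that $n_{g+1,d}/n_{g,d}$ tends to the positive root of $x^{2^d}=(x+1)^{2^d-1}$. We also show that almost all of these semigroups have depth $2$ or $3$, and that each depth has a positive limiting proportion. These results answer three questions of Li.
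\end{abstract}

\maketitle

\section{Introduction}

A \emph{generalized numerical semigroup} (GNS) of dimension $d$ is an additive submonoid $\Lambda$ of $\NN_0^d$ that omits only finitely many points. The omitted points are its \emph{gaps}, and their number is its \emph{genus}. Following Li~\cite{li}, its \emph{depth} is the least $q$ such that no gap is coordinatewise at least a sum of $q$ nonzero elements of $\Lambda$. We write $n_{g,d}$ for the number of GNSs of genus $g$ and dimension $d$.

For $d=1$ the growth of $n_{g,d}$ is understood. Bras-Amor\'os~\cite{bras} conjectured that $n_{g+1,1}/n_{g,1}$ tends to the golden ratio. Zhai~\cite{zhai} proved the stronger statement that $n_{g,1}$ is asymptotic to a constant multiple of the $g$-th Fibonacci number. In doing so he confirmed Zhao's conjecture~\cite{zhao} that almost all numerical semigroups have depth at most $3$.

Failla, Peterson, and Utano~\cite{fpu} began the study of the problem for $d\geq2$; see also Kaplan's survey~\cite{kaplan} and the computations in~\cite{cdg}. The best published bounds that we know of are those of Li~\cite{li}. With $\rr_k$ the positive root of $x^k=(x+1)^{k-1}$, they read
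\[C_d^{\,g^{(d-1)/d}}\,\rr_{2^d}^{\,g}<n_{g,d}<\bigl((2e+o(1))(\ln g)^{d-1}\bigr)^g\]
for some $C_d>0$. Li also proved an upper bound of the same form as the lower bound for GNSs of depth $2$, and asked three questions about the full count~\cite[\S6]{li}. Is $n_{g,d}^{1/g}$ bounded? Does $(n_{g,d}/\rr_{2^d}^g)^{g^{-(d-1)/d}}$ converge? Do almost all GNSs have depth $3$ when $d\geq2$?

Our main result determines $n_{g,d}$ up to a factor $1+o(1)$.

\begin{theorem}\label{thm:main}
Fix $d\geq2$, and put $\rr=\rr_{2^d}$ and $s_k=\binom{k+d-1}{d}$. Let $X\subseteq\NN_0^d$ contain each point independently with probability $\rr/(\rr+1)$. Then
\[\Xi_d:=\EE\Bigl[(1+1/\rr)^{\#(\NN_0^d\setminus(X+X))}\Bigr]\]
is finite, and as $g\to\infty$,
\[n_{g,d}\sim\Xi_d^{\,d}\sum_{k\geq1}\binom{s_{2k}-s_k}{g+1-s_k}.\]
\end{theorem}

For $d=1$ the sum is a Fibonacci number, so this is the analogue of Zhai's theorem. The $k$-th summand counts the GNSs that omit every nonzero point of coordinate sum less than $k$ and contain every point of coordinate sum at least $2k$. Li's lower bound comes from semigroups of this kind. We show that a typical GNS has this form apart from boundedly many further gaps, which lie near the $d$ points $2k\be_i$. Each of these corners contributes one factor $\Xi_d$.

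\begin{corollary}\label{cor:main}
Fix $d\geq2$ and put $\rr=\rr_{2^d}$.
\begin{enumerate}
\item[(a)] We have $n_{g+1,d}/n_{g,d}\to\rr$.
\item[(b)] We have
\[\ln n_{g,d}=g\ln\rr-\frac{2^{d-2}\ln(1+1/\rr)}{(d-2)!}\left(\frac{d!\,(\rr+1)}{\rr+2^d}\,g\right)^{(d-1)/d}+O\bigl(g^{(d-2)/d}+\ln g\bigr).\]
\item[(c)] For $d=2$, let $\alpha=\sqrt{2(\rr+1)/(\rr+4)}$. There is a positive, continuous, nonconstant function $\Psi$ of period $1$ such that
\[n_{g,2}\sim\Psi(\alpha\sqrt g)\,g^{-1/2}\,(1+1/\rr)^{-\alpha\sqrt g}\,\rr^g.\]
\end{enumerate}
\end{corollary}

Thus Li's first two questions have positive answers. The third has a negative answer, while the analogue of Zhao's conjecture is true.

\begin{theorem}\label{thm:depth}
For each $d\geq2$ there is a $\pi_d\in(0,1)$ such that the proportions of GNSs of genus $g$ having depth $2$ and depth $3$ tend to $\pi_d$ and $1-\pi_d$, respectively.
\end{theorem}

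For $d=2$ the limit in the second question is $0.713\ldots$, and by Theorem~\ref{thm:depth} it is the same for GNSs of depth $2$. Li's data for depth $2$ and $g\leq87$ had suggested a value near $1.2$. However, a constant factor $K$ enters this quantity as $K^{1/\sqrt g}$, and the computed values decrease from $g=47$ on.

The proof uses the container method~\cite{kw,bms,st}. The closest precedents concern the sums missed by a random subset of $\NN$, for which tail estimates were proved by Green and Morris~\cite{gm} and, using containers, in~\cite{ccmms,nv}. Those estimates determine an exponential rate of decay. The moment $\Xi_d$ sits exactly at the critical rate, so we need a saving proportional to the \emph{boundary} of the set of holes, and every error must be smaller than that boundary. We prove two kinds of sumset inequality for this purpose. One gives the saving but tolerates no exceptional sums. The other tolerates exceptional sums but need not give the saving. Each container is then charged a positive combination of the two.

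\subsection{Outline}
Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:inv} introduces the invariants that measure how far a GNS is from the model above. The sumset inequalities are proved in Section~\ref{sec:sums} and the containers are built in Section~\ref{sec:cont}. Section~\ref{sec:count} contains the proofs of the results stated above, and Section~\ref{sec:future} lists some open problems.

\section{Preliminaries}\label{sec:prelim}

Throughout, $d\geq2$ is fixed. The letters $c$ and $C$ denote small and large positive constants that depend only on $d$ and may change from line to line. The same dependence is allowed in $O(\cdot)$ and $\asymp$. We write $[d]=\{1,\dots,d\}$ and $x_+=\max(x,0)$.

\subsection{Points and projections}
Points are written in bold, $\be_i$ is the $i$-th unit vector, and $\mathbf1=(1,\dots,1)$. The \emph{degree} $|\bx|$ of a point is the sum of its coordinates, and
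\[\Omega_k:=\{\bx\in\NN_0^d:|\bx|\geq k\}.\]
Points are ordered coordinatewise, and an \emph{upset} is a set closed upwards. The $d$ \emph{projections} $S_1,\dots,S_d$ of a set $S$ are obtained by deleting one coordinate. The Loomis--Whitney inequality~\cite{lw} states that $(\#S)^{d-1}\leq\prod_i\#S_i$, and likewise for volumes.

\subsection{Constants}
Put $\rr=\rr_{2^d}$ and
\[\theta:=\frac1{\rr+1}<\frac12,\qquad z:=\frac{\theta}{1-\theta}=\frac1\rr,\qquad w:=\frac1{1-\theta}=1+z.\]
The equation defining $\rr$ says that $z=w^{1-2^d}$. The number of points of degree less than $k$ is $s_k$. We set
\[b_k:=s_{2k}-s_k,\qquad \phi(k):=2^ds_k-s_{2k}=\frac{2^{d-2}}{(d-2)!}k^{d-1}+O(k^{d-2}).\]
These are polynomials in $k$ with nonnegative coefficients, and we also evaluate them at real arguments.

Stirling's formula gives the following standard bounds for $n\geq1$ and $0\leq j\leq n$, uniformly for $\theta/2\leq\theta'\leq1/2$:
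\begin{equation}\label{eq:bin}
cn^{-1/2}e^{-C(j-\theta'n)^2/n}\leq\PP\bigl(\Bin(n,\theta')=j\bigr)\leq Cn^{-1/2}e^{-c(j-\theta'n)^2/n}.
\end{equation}

\section{Invariants of semigroups and cofinite sets}\label{sec:inv}

In Sections~\ref{sec:inv}--\ref{sec:cont} we work relative to an integer $k\geq1$. No constant depends on $k$.

\subsection{Order and reach}
It is convenient to give each point an extra coordinate. For a summand $\ba\in\Omega_k$ we put $a_0=|\ba|-k$, and for a sum $\by\in\Omega_{2k}$ we put $y_0=|\by|-2k$. The possible summands of $\by$ form the set
\[D(\by):=\{\ba\in\Omega_k:\by-\ba\in\Omega_k\}=\{\ba:0\leq a_i\leq y_i\text{ for }0\leq i\leq d\}.\]
Let $R(\by)=\#D(\by)$, and let $\rho(\by)$ be the size of the largest projection of $D(\by)$.

\begin{definition}
The \emph{order} of a GNS $\Lambda$ is the least degree of a nonzero element. If the order is $k$, the gaps in $\Omega_{2k}$ are called \emph{high}. The \emph{reach} $\rho(\Lambda)$ is the maximum of $\rho(\by)$ over the high gaps, or $0$ if there are none.
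\end{definition}

The next lemma shows that a point with small $\rho(\by)$ is near a corner $2k\be_l$.

\begin{lemma}\label{lem:corner}
Let $\by\in\Omega_{2k}$ and let $y_l=\max(y_1,\dots,y_d)$. With $i$ ranging over $\{0,\dots,d\}\setminus\{l\}$, we have $y_i\leq C\rho(\by)$ and
\[c\prod_i(y_i+1)\leq R(\by)\leq\rho(\by)^{d/(d-1)}.\]
Consequently, for $n\geq1$,
\[\sum_{R(\by)\leq n}\frac1{R(\by)}\leq C\ln^d(2n)\qquad\text{and}\qquad\#\{\by:R(\by)\leq n\}\leq Cn\ln^d(2n).\]
\end{lemma}

\begin{proof}
Say $l=d$. Rounding the nonintegral coordinates of $\by/2$ alternately up and down gives a point $\ba$ with $|a_i-y_i/2|\leq1/2$ for $0\leq i\leq d$. For $0\leq i<d$, change $a_i$ by any integer of absolute value at most $y_i/(8d)$. Then $a_d=k+a_0-a_1-\dots-a_{d-1}$ changes by at most $2|\by|/(8d)\leq y_d/4$, so the point stays in $D(\by)$. This gives the lower bound on $R(\by)$. Changing only $a_i$ gives at least $c(y_i+1)$ collinear points, on which some projection is injective, so $y_i\leq C\rho(\by)$. The upper bound on $R(\by)$ is Loomis--Whitney. Finally, $l$ and the $d$ numbers $y_i$ determine $\by$. Hence the sum is at most $C(\sum_{j\leq Cn}1/j)^d$, and the last bound follows from this.
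\end{proof}

\subsection{Missing sums and compressions}
Let $A\subseteq\Omega_k$ be cofinite. The points of $\Omega_k\setminus A$ are its \emph{holes}, and $h(A)$ is their number. Let $R_A(\by)$ be the number of ordered pairs in $A$ with sum $\by$. For an integer $t\geq1$ and a point $\bx\in\Omega_k$, define
\[m_t(A):=\sum_{\by\in\Omega_{2k}}\Bigl(1-\frac{R_A(\by)}t\Bigr)_+,\qquad m(A,\bx):=\#\Bigl(\Omega_{2k}\setminus\bigl(A+(A\cup\{\bx\})\bigr)\Bigr).\]
Thus $m_1(A)$ counts the sums that $A$ misses, and $m_t(A)$ is a robust version of this count in the style of Pollard~\cite{pollard}.

We use the standard compressions; see for instance~\cite{bl}. The set $\mathsf C_iA$ is obtained by sliding the points of $\NN_0^d\setminus A$ on each line parallel to $\be_i$ to the start of that line. Put $A^*=\mathsf C_d\cdots\mathsf C_1A$. If $A$ is closed under adding $\be_j$, then so is $\mathsf C_iA$. Hence $A^*$ is an upset in $\Omega_k$ with $h(A^*)=h(A)$. Compression preserves inclusions. Comparing with $A\cap A'$, we see that the symmetric difference of $A^*$ and $A'^*$ is no larger than that of $A$ and $A'$.

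\begin{lemma}\label{lem:compress}
Replacing $A$ by $\mathsf C_iA$ does not decrease $m_t(A)$ or $m(A,\bx)$. Moreover, $A^*+A^*\subseteq A+A$.
\end{lemma}

\begin{proof}
Fix a line $\ell\subset\NN_0^d$ parallel to $\be_i$. A translate $\bb+A$ that meets $\ell$ misses exactly $n_{\bb}$ of its points, where $n_{\bb}$ is $b_i$ plus the number of points of $\NN_0^d\setminus A$ on $\ell-\bb$. Since $R_A(\by)$ counts the translates with $\bb\in A$ that contain $\by$, the sum $\sum_{\by\in\ell}(t-R_A(\by))_+$ is at most the sum of the $t$ smallest numbers $n_{\bb}$ with $\bb\in A$. After compression the translates meet $\ell$ in nested rays, so equality holds. Compression moves the points of $A$ up their lines, and so does not decrease these numbers. This proves the claim for $m_t$, since points outside $\Omega_{2k}$ contribute equally before and after. For $m(A,\bx)$, take $t=1$ and also allow $\bb=\bx$.

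If $\by\in\mathsf C_iA+\mathsf C_iA$, then $\by$ lies on the sum of two lines on which $A$ omits $n$ and $n'$ points, with $n+n'\leq y_i$. One of the $y_i+1$ decompositions of $\by$ along these lines therefore lies in $A\times A$.
\end{proof}

\begin{definition}
For $0\leq i\leq d$, let $\sigma_i(A)$ be the number of holes $\bx$ of $A^*$ with $x_i=0$. The \emph{boundary size} of $A$ is $\sigma(A)=\sum_{i=0}^d\sigma_i(A)$. For $i\in[d]$, let $\tau_i(A)$ be the number of holes of $A^*$ with $x_j=0$ for some $j\in[d]\setminus\{i\}$.
\end{definition}

Deleting a point from $A$ increases $\sigma(A)$ by an amount between $0$ and $d+1$. If an axis-parallel line contains a hole of $A^*$, then its first point in $\Omega_k$ is a hole counted by $\sigma(A)$. So each projection of the set of holes of $A^*$ has at most $\sigma(A)$ points. It follows that
\begin{equation}\label{eq:sigma}
h(A)\leq\sigma(A)^{d/(d-1)},\qquad\text{and}\qquad\rho(\by)\leq2\sigma(A)\quad\text{for }\by\in\Omega_{2k}\setminus(A+A).
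\end{equation}
For the second bound, note that $\by\notin A^*+A^*$, so one of $\ba$ and $\by-\ba$ is a hole of $A^*$ for each $\ba\in D(\by)$.

\section{Bounds on missing sums}\label{sec:sums}

The basic inequality is $m_1(A)\leq2^dh(A)$, a discrete relative of the Brunn--Minkowski inequality for coconvex sets~\cite{kt}. We need several refinements of it. All sets $A$ in this section are cofinite subsets of $\Omega_k$, and we omit the argument from $h,\sigma,\sigma_i,\tau_i$ when it is clear.

\subsection{Columns}
We start from the halving argument of Li~\cite[\S4]{li}. Let $A$ be an upset. For $\bu\in\NN_0^{d-1}$, let $\eta(\bu)$ be the number of holes in the column $\{\bu\}\times\NN_0$. Then $A$ meets this column in the ray starting at height $(k-|\bu|)_++\eta(\bu)$. Call $\bu,\bu'\in\NN_0^{d-1}$ \emph{aligned} if their degrees are both at most $k$ or both at least $k$. In that case the sum of their rays consists of all but the first $\eta(\bu)+\eta(\bu')$ points of $\Omega_{2k}$ over $\bu+\bu'$.

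For $\bv\in\NN_0^{d-1}$, let $\bv^+$ be obtained by rounding the nonintegral coordinates of $\bv/2$ alternately up and down, and let $\bv^-=\bv-\bv^+$. Their degrees differ by at most $1$, so they are aligned. Put $\lambda(\bv)=\eta(\bv^+)+\eta(\bv^-)$.

\begin{lemma}\label{lem:local}
For an upset $A$ we have $\sum_{\bv}\lambda(\bv)\leq2^dh-2^{d-2}\tau_d$. In particular, $m_1(A)\leq2^dh(A)$ for every $A$.
\end{lemma}

\begin{proof}
Given $\bu$, a sign, and the set $S\subseteq[d-1]$ of odd coordinates of $\bv$, the equation $\bv^\pm=\bu$ determines $\bv$. So $\eta(\bu)$ occurs at most $2^d$ times in the sum. If $u_i=0$, then for each of the $2^{d-2}$ sets $S$ containing $i$, one of the two signs would require $v_i=-1$. This proves the first claim, and the second follows from Lemma~\ref{lem:compress}.
\end{proof}

\subsection{A boundary saving}
The saving in Lemma~\ref{lem:local} does not see most holes of degree $k$, and the example $A=\Omega_{k+1}$ shows that it cannot. One point of degree $k$ in $A$ is enough to change this.

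\begin{proposition}\label{prop:stable}
If $A$ contains a point of degree $k$, then $m_1(A)\leq2^dh(A)-c\,\sigma(A)$.
\end{proposition}

\begin{proof}
Let $\bx$ be such a point, so that $m_1(A)=m(A,\bx)$. Replace $A$ by $A^*$, which need not contain $\bx$, and permute coordinates so that $\sigma_1\geq\sigma_i$ for $i\in[d]$. It suffices to show that
\[\beta:=2^dh-m(A,\bx)\geq c(\sigma_0+\sigma_1).\]

We first compress further. For $1\leq i<j\leq d$, slide the points of $A$ on each line parallel to $\be_i-\be_j$ to the end where the $j$-th coordinate vanishes, and slide $\bx$ to that end of its own line. Nonempty finite sets $Y,Z\subset\ZZ$ satisfy $\#(Y+Z)\geq\#Y+\#Z-1$, with equality for intervals, and after sliding the sumsets on each line are nested. So $m(A,\bx)$ does not decrease. Apply these operations and the $\mathsf C_i$ until nothing changes. The process ends, because holes move down lexicographically and $\bx$ moves up within its degree. Neither the $0$-th nor the first coordinate of a hole ever increases, so the final values of $\sigma_0$ and $\sigma_1$ are at least the initial ones.

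We may thus assume that $\bx=k\be_1$, and that $A$ is an upset closed under adding $\be_i-\be_j$ for $i<j$ whenever the result is in $\NN_0^d$. On $\Delta=\{\bu\in\NN_0^{d-1}:|\bu|\leq k\}$, the function $\eta$ then does not increase in the directions $\be_i$ and $\be_1-\be_i$. With $f(n)=\eta(n\be_1)$, this gives
\begin{equation}\label{eq:sandwich}
f(|\bu|)\leq\eta(\bu)\leq f(u_1)\qquad(\bu\in\Delta).
\end{equation}
Let $M(\bv)$ be the number of points over $\bv$ counted by $m(A,\bx)$. Then $M(\bv)\leq\lambda(\bv)$, and Lemma~\ref{lem:local} gives
\begin{equation}\label{eq:beta}
\beta\geq\sigma_1+\sum_{\bv}\bigl(\lambda(\bv)-M(\bv)\bigr)\geq\sigma_1.
\end{equation}
It remains to prove $\beta\geq c\sigma_0$. Here $\sigma_0=\#\{\bu\in\Delta:\eta(\bu)>0\}$, so $\sigma_0\leq Ck^{d-1}$ and $\sigma_0\leq(k+1)\sigma_1$. We may therefore assume $k\geq64$.

Divide $\Delta$ into rows parallel to $\be_1$. Let $Z$ be the set of points at which $\eta$ is larger than at the last point of the row. Then $Z$ is a union of maximal intervals on which $\eta$ is constant, and there are at most $\sum_{u_1=0}\eta(\bu)=\sigma_1$ of them. Take one, of length $l$, and let $\bu'$ be the point just after it. For each of its last $\lfloor l/2\rfloor$ points $\bu$, the point $2\bu-\bu'$ is in the interval, so
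\[M(2\bu)\leq\eta(2\bu-\bu')+\eta(\bu')<2\eta(\bu)=\lambda(2\bu).\]
By~\eqref{eq:beta}, $\beta\geq\sigma_1+(\#Z-\sigma_1)/2\geq\#Z/2$. Put $n=\lfloor k/8\rfloor$. We use~\eqref{eq:sandwich} in each of three cases.
\begin{itemize}
\item \emph{Case 1: $f(2n)=0$.} If $\bu\in\Delta$ and $\eta(\bu)>0$, then $(u_1,\lfloor u_2/2\rfloor,\dots,\lfloor u_{d-1}/2\rfloor)\in Z$, because its row ends at a point with first coordinate at least $k/2$. Thus $\#Z\geq2^{2-d}\sigma_0$.
\item \emph{Case 2: $f(2n)>f(6n)$.} Every $\bu$ with $|\bu|\leq2n$ is in $Z$, so $\#Z\geq ck^{d-1}$.
\item \emph{Case 3: $f(2n)=f(6n)=j\geq1$.} Let $u_1\geq2n$ and $|\bu|\leq3n$, and put $\bv=k\be_1+\bu$. The translate $\bx+A$ shows that $M(\bv)\leq\eta(\bu)\leq j$. On the other hand, $|\bv^\pm|\leq(k+3n+1)/2\leq6n$, so $\lambda(\bv)\geq2j$. There are at least $ck^{d-1}$ such $\bu$, so $\beta\geq ck^{d-1}$ by~\eqref{eq:beta}.
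\end{itemize}
In each case $\beta\geq c\sigma_0$.
\end{proof}

\subsection{Robust bounds}
We give one estimate for small $t$ and one for large $t$.

\begin{proposition}\label{prop:robust}
For every $A$, every integer $t\geq1$, and every $i\in[d]$,
\begin{align}
m_t(A)&\leq2^dh-2^{d-2}\tau_i+C\bigl(t^2\sigma^{1-1/d}+t^d\bigr),\label{eq:small}\\
m_t(A)&\leq2^dh+C\bigl(t^{1/d}\sigma+t\bigr)\ln^d(\sigma+2t).\label{eq:large}
\end{align}
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:compress} we may assume that $A$ is an upset, and then that $i=d$.

\step{Proof of~\eqref{eq:small}}
Since $A$ is an upset, $\eta(\bu+\be_l)\leq\eta(\bu)+1$ for $l<d$. So the increases of $\eta$ in direction $\be_l$ total at most $\#\operatorname{supp}\eta\leq\sigma$. The decreases exceed the increases by $\sigma_l$ in total. Hence
\begin{equation}\label{eq:tv}
\sum_{l<d}\sum_{\bu}|\eta(\bu+\be_l)-\eta(\bu)|\leq C\sigma.
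\end{equation}

Let $L=\max(t,\lceil\sigma^{1/d}\rceil)$, and cut $\NN_0^{d-1}$ into cells by a uniformly random translate of the grid of side $L$. We try to assign a direction $\bxi$ to each cell. If two coordinates $v_l,v_{l'}$ are at least $2t$ throughout the cell, take $\bxi=\be_l-\be_{l'}$. Otherwise, if $v_l\geq2t$ and $\bigl||\bv|-2k\bigr|\geq2t$ throughout the cell, take $\bxi=\be_l$. The remaining cells lie within distance $CL$ of $\mathbf0$ or of some $2k\be_l$, so they contain at most $CL^{d-1}$ points.

For any $\bv$, the rays over $\bv^+$ and $\bv^-$ show that the column over $\bv$ contributes at most $\lambda(\bv)+t$ to $m_t(A)$. We use this in the remaining cells. If $\bv$ is in a cell $Q$ with direction $\bxi$, then the $t$ pairs $(\bv^++j\bxi,\bv^--j\bxi)$ with $0\leq j<t$ lie in $\NN_0^{d-1}$ and are aligned. So the column contributes at most
\[\frac1t\sum_{j=0}^{t-1}\bigl(\eta(\bv^++j\bxi)+\eta(\bv^--j\bxi)\bigr)=\lambda(\bv)+\frac1t\sum_{j=0}^{t-1}\bigl(\psi_{j,\bxi}(\bv+2j\bxi)-\psi_{j,\bxi}(\bv)\bigr).\]
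Here $\psi_{j,\bxi}(\bv):=\eta(\bv^+)-\eta(\bv^--j\bxi)$, taken to be $0$ if $\bv^--j\bxi\notin\NN_0^{d-1}$.

When we sum over $\bv\in Q$, the differences telescope. A surviving term $\pm\psi_{j,\bxi}(\bv)$ has $\bv$ and $\bv-2j\bxi$ separated by the grid, which happens with probability at most $Ct/L$, and it arises from at most two cells. Joining $\bv^+$ to $\bv^--j\bxi$ by a shortest lattice path, with steps in a fixed order, and using~\eqref{eq:tv}, we get $\sum_{\bv}|\psi_{j,\bxi}(\bv)|\leq Ct\sigma$. Taking expectations,
\[m_t(A)\leq\sum_{\bv}\lambda(\bv)+Ct^2\sigma/L+CtL^{d-1}.\]
Now apply Lemma~\ref{lem:local}.

\step{Proof of~\eqref{eq:large}}
Let $L=\lceil t^{1/d}\rceil$. The points with $R(\by)\leq t$ contribute at most $Ct\ln^d(2t)$ by Lemma~\ref{lem:corner}.

Next suppose that $y_l\geq2dL$ for all $0\leq l\leq d$. Then $\bx=\lfloor(\by-L\mathbf1)/2\rfloor$ lies in $\Omega_k$, and $R_A(\by)\geq(L+1)^d\geq t$ unless $\bx$ is a hole. So these points contribute at most $2^dh$.

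Any other $\by$ has $R(\by)>t$ and $y_l<2dL$ for some $l$. Each level set of the $l$-th coordinate contains at most $\sigma$ holes, since some projection is injective on it. So $D(\by)$ contains at most $2dL\sigma$ holes, and
\[\Bigl(1-\frac{R_A(\by)}t\Bigr)_+\leq1-\frac{R_A(\by)}{R(\by)}\leq\frac{4dL\sigma}{R(\by)}.\]
The left side vanishes unless $R(\by)\leq2h+t\leq2\sigma^2+t$. Summing with Lemma~\ref{lem:corner} completes the proof.
\end{proof}

The case $d=2$ needs one more inequality.

\begin{lemma}\label{lem:stair}
Let $d=2$. If $A$ contains the minimal points of a cofinite upset $G\subseteq\Omega_k$, then $m_1(A)\leq2h(A)+2h(G)$.
\end{lemma}

\begin{proof}
Let the minimal points be $(p_i,q_i)$, where $0=p_0<\dots<p_n$ and $q_0>\dots>q_n=0$, and put $p_{n+1}=\infty$. Translate each column of $A$ with index in $[p_i,p_{i+1})$ by $(p_i,q_i)$ and, if $i<n$, also by $(p_{i+1},q_{i+1})$. Exactly one translate lands in each column of $\NN_0^2$. As $q_{i+1}\leq q_i-1$, counting omitted points gives
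\[s_{2k}+m_1(A)\leq2\bigl(s_k+h(A)\bigr)+2\bigl(s_k+h(G)\bigr)-p_n.\]
Finally, $p_n\geq k=4s_k-s_{2k}$.
\end{proof}

\subsection{Rigidity of the simplex}
The last result of this section will exclude GNSs whose order is much smaller than their genus suggests.

\begin{proposition}\label{prop:rigid}
Let $\kappa\to\infty$ along a sequence. For each $\kappa$, let $k\geq1$ and $A,A'\subseteq\Omega_k$ be given, where $A'$ contains a point $\bx$ of degree $k$ and differs from $A$ in $o(\kappa^d)$ points. Suppose that
\[s_k+h(A')\sim\frac{\kappa^d}{d!},\qquad m_1(A')\geq2^dh(A')-o(\kappa^d),\]
and that $\phi(k)+2^{d-2}\tau_i(A)\leq(1+o(1))\phi(\kappa)$ for all $i\in[d]$. Then $k\sim\kappa$.
\end{proposition}

\begin{proof}
Clearly $k\leq(1+o(1))\kappa$. We pass to subsequences freely, so we may assume that $\bx/\kappa\to\mathbf p$, and we must show that $|\mathbf p|\geq1$. By the last hypothesis, for each $i$,
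\begin{equation}\label{eq:walls}
\#\{\ba\in\NN_0^d\setminus A^*:a_j=0\text{ for some }j\in[d]\setminus\{i\}\}\leq(1+o(1))\frac{\kappa^{d-1}}{(d-2)!}.
\end{equation}

Replace each point of $\NN_0^d\setminus A^*$ by a unit cube and scale by $1/\kappa$. The resulting sets are closed downwards in the orthant, so by monotonicity a subsequence converges locally in measure. Their projections have bounded measure by~\eqref{eq:walls}. The part where the $i$-th coordinate exceeds $T$ has $i$-th projection of measure $O(1/T)$, and hence volume $O(T^{-1/(d-1)})$ by Loomis--Whitney. So the convergence is global, and $A'^*$ gives the same limit.

Up to a null set, the limit divides the open orthant into an open set $K$ of volume $1/d!$, closed downwards, and an open upset $Q$. By monotonicity, compact subsets of $K$ are eventually inside the rescaled sets, and compact subsets of $Q$ are eventually outside them. Let $\omega_j$ be the measure of the $j$-th projection of $K$. Then~\eqref{eq:walls} gives $\sum_{j\neq i}\omega_j\leq1/(d-2)!$ for each $i$, so
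\begin{equation}\label{eq:omega}
\omega_1+\dots+\omega_d\leq d/(d-1)!.
\end{equation}

The set $A'^*+(A'^*\cup\{\bx\})$ contains $\{\by:\lfloor\by/2\rfloor\in A'^*\}$. The latter omits exactly $2^d(s_k+h(A'))$ points of $\NN_0^d$, and by Lemma~\ref{lem:compress} the former omits at least $s_{2k}+m_1(A')$. So they differ in $o(\kappa^d)$ points. In the limit, $Q+Q$ and $\mathbf p+Q$ lie in the dilate $2\cdot Q$ up to null sets. They are open and $2\cdot Q$ is an upset, so the inclusions are exact. In particular, $Q$ is convex.

Let $\zeta\mathbf1$ be on the boundary of $Q$, so $\zeta>0$. By convexity, $(1-\eps)Q+\eps\zeta\mathbf1\subseteq Q$ for $0<\eps<1$. Treating separately the points of $K$ with a coordinate at most $\eps\zeta$, we get
\[\vol K\leq(1-\eps)^d\vol K+\eps\zeta(\omega_1+\dots+\omega_d).\]
Letting $\eps\to0$ and using~\eqref{eq:omega} gives $\zeta\geq1/d$.

For the reverse inequality we use an argument familiar from the study of log canonical thresholds~\cite{dfem}. A hyperplane supporting $Q$ at $\zeta\mathbf1$ has a normal $\mathbf n$ with positive coordinates, since $Q$ is an upset and $K$ has finite volume. It cuts off a simplex in $K$ of volume
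\[\frac{(\zeta|\mathbf n|)^d}{d!\,n_1\cdots n_d}\geq\frac{(d\zeta)^d}{d!}\geq\frac1{d!}=\vol K.\]
So equality holds throughout, the coordinates of $\mathbf n$ are equal, and $Q$ is the part of the open orthant of degree greater than $1$. Now $\mathbf p+Q\subseteq2\cdot Q$ gives $|\mathbf p|\geq1$.
\end{proof}

\section{Containers for generalized numerical semigroups}\label{sec:cont}

We now cover the GNSs of order $k$ by a small number of families that are easy to count.

\begin{definition}
A \emph{container} of order $k$ consists of finite sets $B\subset\Omega_{2k}$ and $E\subseteq(\Omega_k\setminus\Omega_{2k})\cup B$, together with $\mu\geq0$ \emph{patterns}. The points of $(\Omega_k\setminus\Omega_{2k})\cup B$ outside $E$ are \emph{free}. A pattern is a pair $S'\subseteq S$, where $S$ consists of one, two, or three free points, and the $\mu$ sets $S$ must be disjoint. The \emph{members} of the container are the sets $\Lambda$ with
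\[\{\mathbf0\}\cup(\Omega_{2k}\setminus B)\subseteq\Lambda\subseteq\{\mathbf0\}\cup(\Omega_k\setminus E)\]
such that $\Lambda\cap S\neq S'$ for each pattern. The \emph{trivial} container has $E=B=\varnothing$ and $\mu=0$.
\end{definition}

Define $\gamma>0$ by $w^{-\gamma}=1-\theta^3$.

\begin{theorem}\label{thm:cont}
For each $k\geq1$ there is a family $\mathscr C_k$ of containers of order $k$, including the trivial one, each with a \emph{cost} $\Gamma\geq1$, such that the following hold.
\begin{enumerate}
\item[(C1)] Each GNS $\Lambda$ of order $k$ is a member of a container with $\Gamma\geq c\rho(\Lambda)$.
\item[(C2)] For $x\geq1$, at most $\exp(Cx^{1-c})$ containers have $\Gamma\leq x$.
\item[(C3)] We have $2^d\#E-\#B+\gamma\mu=\Gamma+O(1)$, as well as $\mu\leq C\Gamma$ and $\#E+\#B\leq C\Gamma^{d/(d-1)}$.
\item[(C4)] For each container there are $A,A'\subseteq\Omega_k$, each differing from $\Omega_k\setminus E$ in at most $C\Gamma$ points, such that $A'$ contains a point of degree $k$ and
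\[m_1(A')\geq2^dh(A')-C\Gamma,\qquad2^{d-2}\tau_i(A)\leq\Gamma+C\Gamma^{1-c}\quad(i\in[d]).\]
\end{enumerate}
\end{theorem}

\subsection{The algorithm}
The following is a version of the algorithms in~\cite{kw,bms,st}. What we need from it is that the size of the fingerprint $P$ is controlled by the number of vertices discarded.

\begin{lemma}\label{lem:alg}
Consider a $3$-uniform hypergraph on a finite set $W_0$ in which any two vertices lie in at most one edge, and let $n_1,\dots,n_J$ be positive integers. To each independent set $I$ one can assign a set $P\subseteq I$ and a chain $W_0\supseteq W_1\supseteq\dots\supseteq W_J=W$ depending only on $P$, with the following properties. We have $I\setminus P\subseteq W$ and $P\cap W=\varnothing$. For $j\geq1$, the hypergraph induced on $W_j$ has maximum degree less than $n_j^2$. Finally, if $U\subseteq W$ meets every edge contained in $P\cup W$, then
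\[\#P\leq2\sum_{j=1}^J\frac{\#(W_{j-1}\setminus W)+\#U}{n_j}.\]
\end{lemma}

\begin{proof}
Order the vertices. Initially all are available and $P$ is empty. In stage $j$ we keep a graph $G$ on the available vertices, initially without edges, and repeat the following until neither rule applies.
\begin{enumerate}
\item If some vertex has degree at least $n_j$ in $G$, take the first such $v$. If $v\in I$, add it to $P$ and discard its neighbors in $G$. In either case, discard $v$.
\item Otherwise, if some vertex lies in at least $n_j^2$ edges consisting of available vertices, take the first such $v$. If $v\in I$, add it to $P$ and add to $G$ the pairs that complete these edges. In either case, discard $v$.
\end{enumerate}
Let $W_j$ be the set available after stage $j$. Each pair in $G$ forms an edge with a vertex of $P$, so the neighbors discarded in rule (1) are not in $I$. Running the procedure on $P$ instead of $I$ produces the same steps. Only the bound on $\#P$ remains.

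In stage $j$, rule (1) adds at most $\#(W_{j-1}\setminus W_j)/n_j$ vertices to $P$. Each vertex added by rule (2) adds to $G$ a matching of at least $n_j^2$ new pairs, so degrees in $G$ never exceed $n_j$. Charge each pair that leaves $G$ during the stage to the vertex whose removal deleted it. Charge each other pair to an endpoint in $(W_j\setminus W)\cup U$, which exists by the assumption on $U$. No vertex is charged more than $n_j$ times, and the bound follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:cont}}
Let $\rho_0$ be a large constant. The GNSs of reach at most $\rho_0$ are members of the container with $E=\varnothing$, $\mu=0$, and $B=\{\by:\rho(\by)\leq\rho_0\}$. Here $B$ has bounded size by Lemma~\ref{lem:corner}. Give this container and the trivial one cost $1$, and take $A=A'=\Omega_k$ for both.

Now let $\Lambda$ have order $k$ and reach $\rho>\rho_0$. Put
\[V_2=\{\by\in\Omega_{2k}:\rho(\by)\leq\rho\},\qquad V_1=\bigcup_{\by\in V_2}D(\by),\]
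and let $V$ be the formal disjoint union of $V_1$ and $V_2$. By Lemma~\ref{lem:corner},
\begin{equation}\label{eq:V}
\#V_2\leq C\rho^{d/(d-1)}\ln^d\rho,\qquad\#V\leq\rho^C.
\end{equation}
As in work of Campos on sets with small doubling~\cite{campos}, we form a hypergraph whose edges are the sets $\{\ba,\bb,\by\}$ with $\ba,\bb\in V_1$, $\by\in V_2$, and $\ba+\bb=\by$. Two vertices lie in at most one edge. Each vertex lies in at most one edge with $\ba=\bb$. The set
\[I=(V_1\cap\Lambda)\sqcup(V_2\setminus\Lambda)\]
is independent.

For $W\subseteq V$, let $\ed(W)$ be the number of edges inside $W$, and put
\[A_W=\Omega_k\setminus(V_1\setminus W),\qquad B_W=V_2\cap W,\qquad\delta(W)=2^dh(A_W)-\#B_W.\]
Removing a vertex from $W$ increases $\delta(W)$ by $1$ or $2^d$. Since $\sum_{\by\in B_W}R_{A_W}(\by)\leq2\ed(W)$, we have
\begin{equation}\label{eq:delta}
\delta(W)\geq2^dh(A_W)-m_t(A_W)-2\ed(W)/t\qquad(t\geq1).
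\end{equation}

\step{Step 1: running the algorithm}
We start from disjoint sets $P_0,W_0\subseteq V$ with $P_0\subseteq I\subseteq P_0\cup W_0$. We require $P_0$ to contain a high gap $\by^*\in V_2$ with $\rho(\by^*)=\rho$. We also fix an element of $\Lambda$ of degree $k$ and, if it lies in $V_1$, require $P_0$ to contain it. Unless stated otherwise in Step 3, $P_0$ contains nothing else and $W_0=V\setminus P_0$.

Let $n_1>\dots>n_J$ be the powers of $2$ between $\rho^{1/(8d)}$ and $\rho^{d/(2d-2)}$. Apply Lemma~\ref{lem:alg} to the edges of size three inside $W_0$ and to $I\cap W_0$. Put $\overline W=P_0\cup P\cup W\supseteq I$.

Every edge inside $\overline W$ meets $W$, because $P_0\cup P$ is independent. Take a maximal family of such edges whose intersections with $W$ are disjoint. Let $\nu$ be its size and $U$ the union of these intersections. Then $\#U\leq3\nu$, and $I'=\overline W\setminus U$ is independent. Write
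\[A=A_W,\qquad A'=A_{I'},\qquad p=\#(P_0\cup P),\qquad N=\delta(I')+\nu+p.\]
The set $A'$ contains a point of degree $k$, and $A'+A'$ misses $B_{I'}$, which contains $\by^*$. By Proposition~\ref{prop:stable} and~\eqref{eq:sigma},
\begin{equation}\label{eq:exact}
\delta(I')\geq2^dh(A')-m_1(A')\geq c\,\sigma(A')\geq c\rho.
\end{equation}
The sets $W$, $\overline W$, and $I'$ differ in at most $3\nu+p$ vertices. Therefore
\begin{equation}\label{eq:N}
\rho,\ \sigma(A),\ |\delta(W)|,\ |\delta(\overline W)|\leq CN,\qquad\text{and}\qquad N\leq\rho^C.
\end{equation}
In the next two steps we prove that
\begin{equation}\label{eq:p}
p\leq CN\rho^{-c},\qquad\text{and hence}\qquad p\leq CN^{1-c}.
\end{equation}

\step{Step 2: the size of the fingerprint}
Let $Y_j=\#(W_j\setminus W)$, so that
\begin{equation}\label{eq:Y}
Y_j\leq\delta(W)-\delta(W_j)\leq CN-\delta(W_j).
\end{equation}
Every edge inside $W_j$ meets $(W_j\setminus W)\cup U$. So $\ed(W_j)\leq n_j^2(Y_j+3\nu)$ for $j\geq1$. Apply~\eqref{eq:delta} and~\eqref{eq:large} to $W_j$ with $t=4n_j^2$, noting that $\sigma(A_{W_j})\leq\sigma(A)$. The edge term is at most $(Y_j+3\nu)/2$, so rearranging~\eqref{eq:Y} gives
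\[Y_j\leq CN+C\bigl(n_j^{2/d}\sigma(A)+n_j^2\bigr)\ln^d\rho.\]
This also holds for $j=0$ with $n_0=2n_1$, by~\eqref{eq:V} and the bound $-\delta(W_0)\leq\#V_2$. Lemma~\ref{lem:alg} now yields
\begin{equation}\label{eq:P}
\#P\leq CN/n_J+C\bigl(n_J^{2/d-1}\sigma(A)+n_1\bigr)\ln^{d+1}\rho.
\end{equation}
If $d\geq3$, then $n_J^{2/d-1}\leq\rho^{-1/(24d)}$ and $n_1\leq\rho^{3/4}$. Together with~\eqref{eq:N}, this proves~\eqref{eq:p}.

\step{Step 3: the case $d=2$}
Here~\eqref{eq:P} loses logarithmic factors, and we choose $P_0$ and $W_0$ more carefully. By Lemma~\ref{lem:corner}, each of $V_1$ and $V_2$ is covered by two squares of side $O(\rho)$. Moreover, $V_1$ lies in $\{\ba\in\Omega_k:a_0\leq C\rho,\ \min(a_1,a_2)\leq C\rho\}$, whose complement in $\Omega_k$ is an upset of boundary size $O(\rho)$. Thus $\sigma(A)\leq C\rho$.

Let $G$ be the upset generated by $A_I$, and let $F$ be the set of points of $\Omega_{2k}$ that are at most some high gap.

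Suppose first that $\#F-4h(G)\geq\rho^{33/32}$. Add to $P_0$ the minimal points of $G$ that lie in $V_1$, and the maximal high gaps as vertices of $V_2$. These form two antichains, so $\#P_0\leq C\rho$. Take $W_0=V\setminus P_0$. By Lemma~\ref{lem:compress}, the upset $A'^*+A'^*$ misses the maximal high gaps, and hence all of $F$. So $\#F\leq4h(A')$ by Lemma~\ref{lem:local}. Also $A'$ contains every minimal point of $G$, so Lemma~\ref{lem:stair} gives
\[N\geq\delta(I')\geq4h(A')-m_1(A')\geq2h(A')-2h(G)\geq\tfrac12\rho^{33/32}.\]
Since~\eqref{eq:P} gives $p\leq CN\rho^{-1/16}+C\rho\ln^3\rho$, we obtain~\eqref{eq:p}.

Suppose instead that $\#F-4h(G)<\rho^{33/32}$. Tile $\NN_0^2$ by squares of side $L=\lceil\rho^{1/32}\rceil$. Keep $\#P_0\leq2$. Let $P_0\cup W_0$ consist of the vertices of $V_1$ whose tile meets $G$, and the vertices of $V_2$ whose tile contains a point that is at most some high gap. In each of the four covering squares, the chosen tiles are bounded by a monotone lattice path. So for given $\rho$ there are at most $\exp(C\rho^{31/32})$ possibilities for $P_0\cup W_0$.

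On each diagonal of tiles, at most one tile meets both a given upset and its complement. As all holes of $G$ lie in $V_1$, it follows that
\[-\delta(W_0)\leq\#F-4h(G)+C\rho L\leq C\rho^{33/32}.\]
By~\eqref{eq:Y} and Lemma~\ref{lem:alg}, $\#P\leq C(N+\rho^{33/32})/n_J\leq CN\rho^{-1/32}$. So~\eqref{eq:p} holds in this case too.

\step{Step 4: the container}
Put $E=V_1\setminus\overline W$ and $B=V_2\cap\overline W$. All points of $E$ are gaps of $\Lambda$, and all high gaps lie in $B$.

Consider one of the $\nu$ chosen edges. Its vertices outside $W$ belong to $I$. So do its vertices in $W$ whose underlying point is not free: such a point lies in $\Omega_{2k}\setminus B$ if the vertex is in $V_1$, and in $E$ if the vertex is in $V_2$. Since $I$ is independent, the remaining vertices define a pattern that $\Lambda$ avoids. Each point underlies at most two vertices, so each of these patterns meets at most three others. We keep $\mu=\lceil\nu/4\rceil$ disjoint ones.

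This defines a container with $\Lambda$ as a member. If the edges and patterns are chosen by a fixed rule, it depends only on $(\rho,P_0,W_0,P)$. Give it the cost
\[\Gamma=2^d\#E-\#B+\gamma\mu=\delta(\overline W)+\gamma\mu.\]

We bound $\Gamma$ from below in two ways. First, $\ed(W)\leq3\nu n_J^2$. Apply~\eqref{eq:delta} and~\eqref{eq:small} to $W$ with $t=\lceil48/\gamma\rceil n_J^2\leq C\rho^{1/(4d)}$. The edge term is at most $\gamma\nu/8$, and the error in~\eqref{eq:small} is at most $CN^{1-1/(2d)}$. Since $\delta(\overline W)\geq\delta(W)-2^dp$, we get from~\eqref{eq:p} that
\begin{equation}\label{eq:soft}
\Gamma\geq2^{d-2}\tau_i(A)+\gamma\nu/8-CN^{1-c}\qquad(i\in[d]).
\end{equation}
Second, $\Gamma\geq\delta(\overline W)\geq\delta(I')-3\cdot2^d\nu$. Adding a large constant multiple of~\eqref{eq:soft} to this gives $C\Gamma\geq N-CN^{1-c}$. As $N\geq c\rho_0$ and $\rho_0$ is large, we conclude that $\Gamma\asymp N$ and $\Gamma\geq1$.

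Now (C1) follows from~\eqref{eq:N}. So does (C3), since $\#E\leq h(A)\leq\sigma(A)^{d/(d-1)}$. Property (C4) follows from~\eqref{eq:exact} and~\eqref{eq:soft}. For (C2), suppose that $\Gamma\leq x$. Then $\rho\leq Cx$, and $P_0$ and $P$ are subsets of size at most $Cx^{1-c}$ of a set of size at most $\rho^C$. There are at most $\exp(C\rho^{31/32})$ choices for $W_0$. This gives (C2) after decreasing $c$. \qed

\section{Asymptotics of $n_{g,d}$}\label{sec:count}

For large $g$, let $\kappa$ be the positive real number with $s_\kappa+\theta b_\kappa=g+1$. Then
\begin{equation}\label{eq:kappa}
\kappa=\left(\frac{d!\,(\rr+1)}{\rr+2^d}\,g\right)^{1/d}+O(1).
\end{equation}
Put
\[j_k=g+1-s_k,\qquad T_g=\sum_{k\geq1}\binom{b_k}{j_k},\qquad\Theta_k=z^{-j_k}w^{b_k}=\rr^{g+1}w^{-\phi(k)}.\]
Then $\binom{b_k}{j_k}=\Theta_k\,\PP(\Bin(b_k,\theta)=j_k)$. For $\kappa/2\leq k\leq2\kappa$ we have
\begin{equation}\label{eq:dev}
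|j_k-\theta b_k|\asymp|k-\kappa|\,\kappa^{d-1},\qquad|\phi(k)-\phi(\kappa)|\leq C|k-\kappa|\,\kappa^{d-2}.
\end{equation}
Taking $k=\lceil\kappa\rceil$ and using~\eqref{eq:bin}, we find
\begin{equation}\label{eq:Tlower}
T_g\geq\Theta_\kappa\,g^{-1/2}\exp(-C\kappa^{d-2}).
\end{equation}

\subsection{Atypical semigroups}
Let $N_g(\mathcal C)$ be the number of members of a container $\mathcal C$ that omit exactly $g$ points of $\NN_0^d$.

\begin{proposition}\label{prop:tight}
For each $\eps>0$ there is a $K$ such that, for all large $g$, the sum of $N_g(\mathcal C)$ over all $k\geq1$ and $\mathcal C\in\mathscr C_k$ with $|k-\kappa|>K$ or $\Gamma>K$ is at most $\eps T_g$.
\end{proposition}

\begin{proof}
Let $0<\theta'\leq1/2$, and put $z'=\theta'/(1-\theta')$ and $w'=1+z'$. Omit each of the $b_k+\#B-\#E$ free points of $\mathcal C$ independently with probability $\theta'$. Each pattern occurs with probability at least $\theta'^3$. A member counted by $N_g(\mathcal C)$ omits exactly $j_k-\#E$ free points. Let $n$ be the number of free points in no pattern. Conditioning on the points in patterns gives
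\begin{equation}\label{eq:tilt}
N_g(\mathcal C)\leq z'^{-j_k}w'^{\,b_k}\cdot z'^{\,\#E}w'^{\,\#B-\#E}(1-\theta'^3)^\mu\cdot\Pi(\theta'),
\end{equation}
where $\Pi(\theta')=\max_{0\leq i\leq3\mu}\PP(\Bin(n,\theta')=j_k-\#E-i)$. For $\theta'=\theta$, property (C3) and the identity $z=w^{1-2^d}$ turn this into
\begin{equation}\label{eq:untilted}
N_g(\mathcal C)\leq C\,\Theta_k\,w^{-\Gamma}\,\Pi(\theta).
\end{equation}
By (C2), $\sum_{\mathcal C\in\mathscr C_k}w^{-\Gamma/4}\leq C$; we use this repeatedly. Choose a small constant $c_1$, and then a constant $c_2$ that is small in terms of $c_1$.

\step{Case 1: $k\geq(1+c_2)\kappa$}
These orders contribute at most $C\sum_k\Theta_k\leq C\Theta_\kappa\exp(-c\kappa^{d-1})$, which is $o(T_g)$ by~\eqref{eq:Tlower}.

\step{Case 2: $k\leq(1-c_2)\kappa$}
The containers with $\Gamma\geq4\phi(\kappa)$ contribute at most $C\kappa\,\rr^{g+1}w^{-2\phi(\kappa)}=o(T_g)$. There are $\exp(o(\kappa^{d-1}))$ others. If their contribution is not $o(T_g)$, then for infinitely many $g$ one of them has $N_g(\mathcal C)\geq\Theta_\kappa\exp(-o(\kappa^{d-1}))$. By~\eqref{eq:untilted}, it satisfies
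\[\phi(k)+\Gamma\leq(1+o(1))\phi(\kappa)\qquad\text{and}\qquad\Pi(\theta)\geq\exp(-C\kappa^{d-1}).\]
By (C3), $\#E=O(g)$ and $n=(2^d-1)(s_k+\#E)+o(g)$. So~\eqref{eq:bin} gives $j_k-\#E=\theta n+o(g)$. This rearranges to
\[g=\bigl(1+(2^d-1)\theta\bigr)(s_k+\#E)+o(g),\]
that is, $s_k+\#E\sim\kappa^d/d!$. The sets in (C4) now satisfy the hypotheses of Proposition~\ref{prop:rigid}. Hence $k\sim\kappa$, a contradiction.

\step{Case 3: $|k-\kappa|<c_2\kappa$}
Put $x=1+|k-\kappa|$. By~\eqref{eq:dev} and~\eqref{eq:Tlower},
\begin{equation}\label{eq:Theta}
\Theta_k\leq T_g\,g^{1/2}\exp(Cx\kappa^{d-2}).
\end{equation}
Let
\[\Gamma_k=(c_1x\kappa^{d-1})^{(d-1)/d}=c_1^{(d-1)/d}\,(\kappa/x)^{1/d}\,x\kappa^{d-2}.\]
Since $c_2$ is small, the containers of order $k$ with $\Gamma\geq\Gamma_k$ contribute at most
\[C\Theta_kw^{-\Gamma_k/2}\leq CT_g\,g^{1/2}w^{-\Gamma_k/4}.\]
As $\Gamma_k\geq c\kappa^{1/2}$, the sum of this over $k$ is $o(T_g)$. For the remaining containers, (C3) gives $\#E+\#B+\mu\leq Cc_1x\kappa^{d-1}$, with $C$ independent of $c_1$. In particular, $n\asymp g$.

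Suppose that $|k-\kappa|>K\geq1$. Since $c_1$ is small, \eqref{eq:dev} shows that the values in $\Pi(\theta)$ differ from $\theta n$ by at least $cx\kappa^{d-1}$. So $\Pi(\theta)\leq Cg^{-1/2}\exp(-cx^2\kappa^{d-2})$. By~\eqref{eq:Theta}, the order $k$ contributes at most $CT_g\exp((Cx-cx^2)\kappa^{d-2})$. The sum over these $k$ is at most $\eps T_g/3$ if $K$ is large.

Finally, suppose that $|k-\kappa|\leq K$. Use~\eqref{eq:tilt} with $\theta'=j_k/b_k=\theta+O(K/\kappa)$. By~\eqref{eq:bin}, $z'^{-j_k}w'^{\,b_k}\leq Cg^{1/2}\binom{b_k}{j_k}$ and $\Pi(\theta')\leq Cg^{-1/2}$. The middle factor in~\eqref{eq:tilt} is at most $Cw^{-\Gamma}\exp(CK\Gamma^{d/(d-1)}/\kappa)$, and $\Gamma^{1/(d-1)}\leq\Gamma_k^{1/(d-1)}=o(\kappa)$. Therefore, for large $g$,
\[N_g(\mathcal C)\leq C\binom{b_k}{j_k}w^{-\Gamma/2}.\]
The containers with $\Gamma>K$ thus contribute at most $CT_gw^{-K/4}\leq\eps T_g/3$ if $K$ is large.
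\end{proof}

\subsection{Typical semigroups}
For $i\in[d]$, let $\iota_{i,k}\colon\Omega_k\to\NN_0^d$ be the injection that replaces the $i$-th coordinate of $\bx$ by $|\bx|-k$. These maps identify each corner of $\Omega_k$ with the corner of an orthant, and they satisfy
\begin{equation}\label{eq:iota}
\iota_{i,2k}(\ba+\bb)=\iota_{i,k}(\ba)+\iota_{i,k}(\bb).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix an integer $L\geq1$ and let $Q=\{0,\dots,L\}^d$. Call a GNS of genus $g$ and order $k$ \emph{$L$-typical} if $|k-\kappa|\leq L$ and all its high gaps lie in $\bigcup_i\iota_{i,2k}^{-1}(Q)$. Let $T_{g,L}$ be the part of $T_g$ with $|k-\kappa|\leq L$.

Let $\eps>0$, let $L$ be large in terms of $\eps$, and let $g$ be large. By Proposition~\ref{prop:tight}, (C1), and Lemma~\ref{lem:corner}, at most $\eps T_g$ GNSs of genus $g$ are not $L$-typical. The same proposition applied to the trivial containers gives $T_{g,L}\geq(1-\eps)T_g$.

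We count the $L$-typical GNSs of order $k$. For large $g$, the sets $\iota_{i,k}^{-1}(Q)$ are disjoint copies of $Q$ in $\Omega_k\setminus\Omega_{2k}$, and the sets $\iota_{i,2k}^{-1}(Q)$ are disjoint copies of $Q$ in $\Omega_{2k}$. Consider a set $\Lambda$ with $\mathbf0\in\Lambda\subseteq\{\mathbf0\}\cup\Omega_k$ that contains all of $\Omega_{2k}$ outside the latter copies. Put
\[X_i=Q\cap\iota_{i,k}(\Lambda\cap\Omega_k),\qquad F_i=Q\cap\iota_{i,2k}(\Omega_{2k}\setminus\Lambda).\]
By~\eqref{eq:iota}, $\Lambda$ is closed under addition if and only if $F_i\cap(X_i+X_i)=\varnothing$ for every $i$. Since $j_k/b_k\to\theta$, the number of such sets with $g$ gaps and given $(X_i,F_i)_{i\in[d]}$ is
\[\binom{b_k-d\,\#Q}{j_k-\sum_i\bigl(\#F_i+\#(Q\setminus X_i)\bigr)}\sim\binom{b_k}{j_k}\prod_{i=1}^dz^{\#F_i}\,\theta^{\#(Q\setminus X_i)}(1-\theta)^{\#X_i}.\]
All but a fraction $o(1)$ of them contain a point of degree $k$, as the number of such points tends to infinity. Sum over $F_i\subseteq Q\setminus(X_i+X_i)$, then over $X_i$, and then over $k$. The number of $L$-typical GNSs is
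\[\bigl(\Xi(L)^d+o(1)\bigr)T_{g,L},\qquad\text{where}\quad\Xi(L)=\EE\bigl[w^{\#(Q\setminus(X+X))}\bigr].\]
Hence, for all $L$ large in terms of $\eps$,
\[(1-\eps)\,\Xi(L)^d\leq\liminf_{g\to\infty}\frac{n_{g,d}}{T_g}\leq\limsup_{g\to\infty}\frac{n_{g,d}}{T_g}\leq\Xi(L)^d+\eps.\]
The right inequality, for a single $L$, shows that the limit superior is finite. The left one then shows that $\Xi(L)$ is bounded. By monotone convergence $\Xi(L)\to\Xi_d$, so $\Xi_d$ is finite and $n_{g,d}/T_g\to\Xi_d^{\,d}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
We have just seen that, up to an arbitrarily small relative error, $T_g$ comes from the terms with $|k-\kappa|$ bounded. Increasing $g$ by $1$ changes $\kappa$ by $o(1)$ and multiplies each such term by $(b_k-j_k)/(j_k+1)$, which tends to $(1-\theta)/\theta=\rr$. This proves (a).

Each such term is at most $\Theta_k$. With~\eqref{eq:dev} and~\eqref{eq:Tlower}, this gives $\ln T_g=\ln\Theta_\kappa+O(\kappa^{d-2}+\ln g)$. Now (b) follows from~\eqref{eq:kappa}.

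For $d=2$ we have $\phi(k)=k$. For bounded $k-\kappa$ we also have $b_k\sim3\kappa^2/2$ and $j_k-\theta b_k=(1+3\theta)\kappa(\kappa-k)+o(\kappa)$. The local limit theorem for the binomial distribution gives
\[n_{g,2}\sim\frac{\Xi_2^{\,2}\,(\rr+1)}{\sqrt{3\pi\rr}}\cdot\frac{\rr^{g+1}w^{-\kappa}}{\kappa}\sum_{k\in\ZZ}w^{\kappa-k}\exp\left(-\frac{(\rr+4)^2}{3\rr}(\kappa-k)^2\right).\]
The last sum is the periodization of a Gaussian in $\kappa$. It is positive and continuous, and it is nonconstant because none of its Fourier coefficients vanishes. Since $\kappa-\alpha\sqrt g$ converges, (c) follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:depth}]
For a GNS of depth $1$, the gaps together with $\mathbf0$ form a set of size $g+1$ that is closed downwards. There are $\exp(O(g^{(d-1)/d}))$ such sets~\cite{bpa}, which is negligible.

For large $g$, an $L$-typical GNS has no gap of degree at least $3k$, so its depth is at most $3$. The depth is $3$ exactly when some high gap $\by$ satisfies $\by\geq\ba+\bb$ with $\ba,\bb\in\Lambda\setminus\{\mathbf0\}$. Such $\ba$ and $\bb$ lie in $D(\by)$. In the notation above, the depth is therefore at most $2$ if and only if $F_i\cap(X_i+X_i+\Sigma_i)=\varnothing$ for every $i$, where $\Sigma_i=\iota_{i,0}(\NN_0^d)$. Repeating the count with this condition shows that the proportion of depth $2$ tends to
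\[\pi_d=(\Xi_d'/\Xi_d)^d,\qquad\text{where}\quad\Xi_d'=\EE\bigl[w^{\#(\NN_0^d\setminus(X+X+\Sigma_1))}\bigr]\geq1.\]
We always have $X+X\subseteq X+X+\Sigma_1$. With positive probability $\mathbf0\in X$ and $\be_1\notin X$, and then $\be_1$ lies in the larger set only. As $\Xi_d$ is finite, it follows that $\Xi_d'<\Xi_d$. Hence $0<\pi_d<1$.
\end{proof}

\section{Future directions}\label{sec:future}

\subsection{The constants}
The finite sums $\Xi(L)$ bound $\Xi_d$ from below, but our argument gives no practical upper bound and no practical rate of convergence. In particular, it does not decide which of the two typical depths is more common.

\begin{question}
What are the values of $\Xi_2$ and $\pi_2$? Is $\pi_d<1/2$ for every $d\geq2$?
\end{question}

\subsection{Other cones}
The orthant can be replaced by the lattice points of any pointed rational cone. Our proof uses the coordinate structure in the compressions, and also in identifying the corners of $\Omega_k$ with orthants.

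\begin{question}
Does an analogue of Theorem~\ref{thm:main} hold for every pointed rational cone? If so, what shape takes the place of the simplex?
\end{question}

\end{document}
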